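\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Leb}{\mathrm{Leb}}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\title{On extremes for Gaussian subordination:\\ a short proof under Berman's condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
This paper revisits the limit theorem of \citet{BD} for the componentwise maxima of a subordinated Gaussian process. There are two contributions. First, we give a short, self-contained proof. It rests on a normal comparison inequality for arbitrary measurable events, obtained by applying It\^o's formula to two explicit functions. Second, the proof uses only Berman's condition and nondegeneracy of the Gaussian process, so that a causal linear representation is no longer required. The same inequality yields the other two theorems of Bai and D\"uker, on point processes and on multivariate moving maxima, under these weaker assumptions.
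\end{abstract}

\section{Introduction}

Consider a stationary $\R^d$-valued time series $Y_k=(Y_{k,1},\dots,Y_{k,d})'$, $k\in\Z$, and its componentwise maxima
\[
M_n=(M_{n,1},\dots,M_{n,d})',\qquad M_{n,i}=\max_{1\le k\le n}Y_{k,i}.
\]
We are concerned with the limit of $\P(M_n\le u_n)$ at high thresholds $u_n\in\R^d$ when $\{Y_k\}$ is a measurable transform of a stationary Gaussian process. Vector inequalities are read coordinate by coordinate, and $\nleq$ is the negation of $\le$.

For a scalar Gaussian sequence the answer is due to \citet{Berman}: if the covariance at lag $h$ is $o(1/\log h)$, the maximum behaves as it does under independence. His proof uses the comparison method of \citet{Slepian} to bound the effect of dependence by a sum over pairs of indices; see \citet[Chapter 4]{LLR}. That bound concerns threshold events, and \citet{Piterbarg} extends it to unions of cells of a rectangular grid. After a nonmonotonic transform, however, an exceedance is a visit to an arbitrary Borel set.

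\citet{SH} handled such sets by hypercontractivity, for scalar linear processes with polynomially decaying coefficients. \citet{BD} extended their method to vector-valued processes, moving windows, and a decay rate close to Berman's. They deduce the limit of the maxima from a point process theorem. That theorem is proved by partitioning time, conditioning on past innovations, and estimating the resulting errors through Wiener chaos, the Mehler transform, maximal correlation and two forms of hypercontractivity. A Poisson limit for general Gaussian events also appears in \citet[Proposition C.6]{ZF}. It uses Gaussian H\"older inequalities and factorial moments, under a condition on sums of correlations that excludes power-law long memory.

Here we return to Berman's scheme and prove a bound by a sum over pairs that is valid for all measurable events (Proposition \ref{Pro:compare}). The limit of the maxima follows from it directly. Beyond elementary probability, the whole argument uses only It\^o's representation theorem and It\^o's formula.

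Several ideas are borrowed. Applying It\^o's formula to a product of powers of two martingales is how \citet{Neveu} proved the hypercontractive inequality of \citet{Nelson}. There one needs only the sign of the drift. Our observation is that its size controls the error term in a Slepian-type comparison; we have not found the resulting inequality in the literature. The summation over lags in Proposition \ref{Pro:poisson} is Berman's. The blocks with gaps in Section \ref{sec:pfmax} are classical and are also used by \citet{BD}, and the formula for the extremal index goes back to \citet{Newell} and \citet{OBrien}.

\subsection{The basic model}

Let $\{X_k\}_{k\in\Z}$ be a centered stationary Gaussian process in $\R^{d_0}$, and put $\Gamma(h)=\E[X_hX_0']$. Given an integer $m\ge0$ and a measurable map $G:\R^{d_0\times(m+1)}\to\R^d$, set
\begin{equation}\label{eq:model}
Y_k=G(X_k,X_{k-1},\dots,X_{k-m}),\qquad k\in\Z.
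\end{equation}
We write $\|\cdot\|$ for the Euclidean norm and the associated operator norm. Our assumptions on $\{X_k\}$ are
\begin{gather}
\|\Gamma(h)\|\log h\to0\quad\text{as }h\to\infty,\label{eq:berman}\\
(X_1',\dots,X_k')'\text{ has a nonsingular covariance matrix for every }k\ge1.\label{eq:nondeg}
\end{gather}
\citet{BD} assume instead that, for i.i.d.\ standard Gaussian vectors $\varepsilon_k$ in $\R^{d_0}$,
\begin{equation}\label{eq:linear}
X_k=\sum_{l=0}^\infty\Psi_l\varepsilon_{k-l},\qquad \|\Psi_l\|=o\Big(\frac1{\sqrt l\,\log l}\Big),\qquad \det\Psi_0\ne0.
\end{equation}
Lemma \ref{Lem:linear} shows that \eqref{eq:linear} implies \eqref{eq:berman} and \eqref{eq:nondeg}.

\subsection{Multivariate extremal index}

For $\tau\in(0,\infty)^d$, one chooses thresholds $u_n=u_n(\tau)=(u_{n,1},\dots,u_{n,d})'$ with
\begin{equation}\label{eq:marginal}
n\P(Y_{0,i}>u_{n,i})\to\tau_i,\qquad i=1,\dots,d,
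\end{equation}
and supposes that, for some $H(\tau)\in(0,1)$,
\begin{equation}\label{eq:H}
n\P(Y_0\nleq u_n)\to-\log H(\tau).
\end{equation}
If the $Y_k$ were independent, $\P(M_n\le u_n)$ would tend to $H(\tau)$. When it tends to $H(\tau)^{\theta(\tau)}$, the exponent $\theta(\tau)$ is called the \emph{multivariate extremal index} \citep{Nandagopalan}.

\section{Main results}

\subsection{Limit theorems for finite-dimensional Gaussian subordination}

The extremal index of \eqref{eq:model} will be identified with
\begin{equation}\label{eq:theta}
\theta_m(\tau)=\lim_{n\to\infty}\P(Y_1\le u_n,\dots,Y_m\le u_n\mid Y_0\nleq u_n),
\end{equation}
where $\theta_0(\tau)=1$. The following statement contains the main theorem of \citet[Theorem 2.1]{BD}.

\begin{Thm}\label{Thm:max}
Let $\{Y_k\}$ be given by \eqref{eq:model}, with $\{X_k\}$ satisfying \eqref{eq:berman} and \eqref{eq:nondeg}. If \eqref{eq:H} holds and the limit \eqref{eq:theta} exists, then
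\[
\lim_{n\to\infty}\P(M_n\le u_n(\tau))=H(\tau)^{\theta_m(\tau)}.
\]
\end{Thm}

\begin{Rem}
For $d_0=1$ and $\Gamma(0)>0$, condition \eqref{eq:nondeg} follows from \eqref{eq:berman}; see \citet[Proposition 5.1.1]{BrD}. Our assumptions are strictly weaker than \eqref{eq:linear}. For example, they cover $\Gamma(h)=\sin(h)/h$, whose spectral density vanishes on an interval, so that no causal representation exists. The rate in \eqref{eq:berman} cannot be relaxed to $O(1/\log h)$, even for $Y_k=X_k$ \citep{MY}.
\end{Rem}

The point process theorem of \citet[Theorem 2.3]{BD} is not needed for Theorem \ref{Thm:max}, but follows from the same estimate. Let $E$ be a localized Polish space \citep[Appendix B]{KS}; vague convergence is tested against bounded continuous functions with bounded support. Fix integers $r\ge1$ and $p\ge m$ and measurable maps $T_n:\R^{d\times r}\to E$, and define
\[
Y_n(j)=T_n\big(Y_{(j-1)(r+p)+1},\dots,Y_{(j-1)(r+p)+r}\big),\qquad
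\xi_n=\sum_{j=1}^\infty\delta_{(Y_n(j),\,j(r+p)/n)}.
\]

\begin{Thm}\label{Thm:pp}
Assume \eqref{eq:model}--\eqref{eq:nondeg}, and suppose that $\Lambda_n=\frac n{r+p}\P(Y_n(1)\in\cdot)$ converges vaguely to a locally finite measure $\Lambda$ on $E$. Then $\xi_n$ converges weakly to a Poisson point process on $E\times[0,\infty)$ with mean measure $\Lambda\times\Leb$.
\end{Thm}

\subsection{An application to multivariate moving maxima}

Take $d_0=d$ and $W_{k,j}=g(X_{k,j})\ge0$ with $g$ measurable. Suppose that all $W_{k,j}$ have the tail $\overline F(u)=\P(W_{k,j}>u)=u^{-\alpha}L(u)$, with $\alpha>0$ and $L$ slowly varying. Consider
\begin{equation}\label{eq:M4}
Y_{k,i}=\bigvee_{r\in\Z}\bigvee_{j=1}^d a_{ij,r}W_{k-r,j},\qquad i=1,\dots,d,
\end{equation}
where $a_{ij,r}\ge0$, $\sum_{i,j,r}a_{ij,r}^{\alpha-\epsilon}<\infty$ for some $\epsilon\in(0,\alpha)$, and $A_i=\sum_{j,r}a_{ij,r}^\alpha>0$ for each $i$. The next result contains \citet[Theorem 2.4]{BD}. Its proof requires no approximation by finite-window processes.

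\begin{Thm}\label{Thm:M4}
For the process \eqref{eq:M4}, assume \eqref{eq:berman}, \eqref{eq:nondeg} and \eqref{eq:marginal}, and put $c_{j,r}=\bigvee_{i=1}^d a_{ij,r}^\alpha\tau_i/A_i$. Then \eqref{eq:H} holds with $H(\tau)=\exp(-\sum_{j,r}c_{j,r})$, and
\[
\lim_{n\to\infty}\P(M_n\le u_n(\tau))=\exp\Big(-\sum_{j=1}^d\bigvee_{r\in\Z}c_{j,r}\Big)=H(\tau)^{\theta(\tau)},
\qquad
\theta(\tau)=\frac{\sum_j\bigvee_r c_{j,r}}{\sum_j\sum_r c_{j,r}}.
\]
\end{Thm}

\section{Preliminaries}

Section \ref{sec:compare} contains the comparison inequality, and Section \ref{sec:rare} applies it to the stationary process. Section \ref{sec:linear} checks that the linear model \eqref{eq:linear} is covered.

\subsection{Normal comparison for measurable events}\label{sec:compare}

For jointly Gaussian vectors $Z_1,Z_2$ with nonsingular covariance matrices $\Sigma_1,\Sigma_2$, the \emph{canonical correlation} is
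\[
\rho(Z_1,Z_2)=\big\|\Sigma_1^{-1/2}\Cov(Z_1,Z_2)\Sigma_2^{-1/2}\big\|.
\]
It is the largest correlation between a linear form in $Z_1$ and a linear form in $Z_2$. Hence it is at most $1$, and it is less than $1$ if the joint covariance matrix of $Z_1$ and $Z_2$ is nonsingular.

\begin{Pro}\label{Pro:compare}
Let $Z_1,\dots,Z_N$ be centered, jointly Gaussian vectors, each with a nonsingular covariance matrix, and put $\rho_{ij}=\rho(Z_i,Z_j)$. Let $V_i$ be a $[0,1]$-valued measurable function of $Z_i$, with mean $\mu_i$. Then, for every $\kappa\in(0,1]$,
\begin{equation}\label{eq:compare}
\Big|\E\prod_{i=1}^N(1-V_i)-\prod_{i=1}^N(1-\mu_i)\Big|
\le\frac9\kappa\sum_{i<j}\rho_{ij}\,(\mu_i\mu_j)^{1/(1+\rho_{ij}+\kappa)}.
\end{equation}
\end{Pro}

\begin{proof}
After a linear change of each $Z_i$, the matrices $R_{ij}=\E[Z_iZ_j']$ satisfy $R_{ii}=I$ and $\|R_{ij}\|=\rho_{ij}$. We may assume $V_i\ge\epsilon>0$, by treating $V_i\vee\epsilon$ and letting $\epsilon\downarrow0$.

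Realize $Z_i$ as $B_i(1)$, where $(B_1,\dots,B_N)$ is a Brownian motion with covariance matrix $(R_{ij})$. Each $B_i$ is a standard Brownian motion, both in its own filtration and in the joint one. It\^o's representation theorem \citep[Theorem 4.3.3]{Oksendal}, applied to $B_i$, gives an adapted process $v_i$ with $\E\int_0^1\|v_i\|^2dt<\infty$ such that the martingale
\[
U_i(t)=\mu_i+\int_0^t v_i'\,dB_i
\]
ends at $U_i(1)=V_i$. In particular, $U=(U_1,\dots,U_N)$ stays in $[\epsilon,1]^N$. If $\Phi$ is smooth near this cube, its derivatives are bounded there, and It\^o's formula yields
\begin{equation}\label{eq:ito}
\E\Phi(V_1,\dots,V_N)-\Phi(\mu_1,\dots,\mu_N)=\E\int_0^1\frac12\sum_{i,j}\partial_i\partial_j\Phi(U)\,v_i'R_{ij}v_j\,dt.
\end{equation}

First take $\Phi(x)=\prod_i(1-x_i)$. Then $\partial_i^2\Phi=0$ and $|\partial_i\partial_j\Phi|\le1$, so the left side of \eqref{eq:compare} is at most
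\begin{equation}\label{eq:J}
\sum_{i<j}\rho_{ij}J_{ij},\qquad\text{where } J_{ij}=\E\int_0^1\|v_i\|\,\|v_j\|\,dt.
\end{equation}

Next fix $i<j$ and take $\Phi(x)=(x_ix_j)^\gamma$, with $\gamma=1/(1+\rho_{ij}+\kappa)\in[1/3,1)$. Put $y_i=v_i/U_i$ and $y_j=v_j/U_j$. Since $1-\gamma=\gamma(\rho_{ij}+\kappa)$, the integrand in \eqref{eq:ito} equals
\[
\gamma^2(U_iU_j)^\gamma\Big[y_i'R_{ij}y_j-(\rho_{ij}+\kappa)\frac{\|y_i\|^2+\|y_j\|^2}2\Big]
\le-\kappa\gamma^2(U_iU_j)^\gamma\|y_i\|\,\|y_j\|
\le-\frac\kappa9\|v_i\|\,\|v_j\|.
\]
The last step uses $(U_iU_j)^\gamma\ge U_iU_j$. As $\Phi\ge0$, \eqref{eq:ito} gives $J_{ij}\le(9/\kappa)(\mu_i\mu_j)^\gamma$. Inserting this in \eqref{eq:J} proves \eqref{eq:compare}.
\end{proof}

The case $N=2$ recovers the extremal independence observed in \citet[Section 3.2]{BD}.

\begin{Cor}\label{Cor:pair}
Let $(Z_1',Z_2')'$ be centered Gaussian with nonsingular covariance matrix. If events $C_n\in\sigma(Z_1)$ and $D_n\in\sigma(Z_2)$ have probabilities $O(\pi_n)$, where $0<\pi_n\to0$, then $\P(C_n\cap D_n)=o(\pi_n)$.
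\end{Cor}

\begin{proof}
Choose $\kappa>0$ with $\rho_{12}+\kappa<1$. Applied to the two indicators, \eqref{eq:compare} gives
\[
|\P(C_n\cap D_n)-\P(C_n)\P(D_n)|=O\big(\pi_n^{2/(1+\rho_{12}+\kappa)}\big)=o(\pi_n).\qedhere
\]
\end{proof}

\subsection{Rare events under Berman's condition}\label{sec:rare}

Fix an integer $b\ge1$ and cut the Gaussian process into the blocks
\begin{equation}\label{eq:blocks}
Z_j=(X_{(j-1)b+1}',\dots,X_{jb}')',\qquad j\ge1.
\end{equation}

\begin{Pro}\label{Pro:poisson}
Assume \eqref{eq:berman} and \eqref{eq:nondeg}, and fix $K\ge1$. For $1\le j\le N_n\le Kn$, let $V_{n,j}$ be a $[0,1]$-valued measurable function of $Z_j$ with mean $\mu_{n,j}\le K/n$. Then
\[
\E\prod_{j=1}^{N_n}(1-V_{n,j})-\exp\Big(-\sum_{j=1}^{N_n}\mu_{n,j}\Big)\to0.
\]
\end{Pro}

\begin{proof}
Let $\rho_h=\rho(Z_1,Z_{1+h})$ for $h\ge1$. By \eqref{eq:nondeg}, each $\rho_h<1$. The entries of $\Cov(Z_1,Z_{1+h})$ are entries of $\Gamma(bh+l)$ with $|l|<b$, so $\rho_h\log h\to0$ by \eqref{eq:berman}. In particular, $\bar\rho=\sup_h\rho_h<1$.

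Apply Proposition \ref{Pro:compare} with $\kappa=1/\log n$, $n\ge3$. Since $1/(1+\rho_h+\kappa)\ge1/(1+\rho_h)-\kappa$ and $n^{2\kappa}=e^2$, the right side of \eqref{eq:compare} is at most $9e^2K^3S_n$, where
\[
S_n=n\log n\sum_{1\le h\le Kn}\rho_h\,n^{-2/(1+\rho_h)}.
\]
Choose $\beta>0$ with $1+\beta<2/(1+\bar\rho)$, and note that $\eta_n=\log n\cdot\sup_{h>n^\beta}\rho_h\to0$. Split the sum at $n^\beta$, and use $1/(1+\rho_h)\ge1-\rho_h$ for the larger lags. This gives
\[
S_n\le n^{1+\beta-2/(1+\bar\rho)}\log n+K\eta_ne^{2\eta_n}\to0.
\]
Finally, $|\prod_j(1-\mu_{n,j})-\prod_je^{-\mu_{n,j}}|\le\sum_j\mu_{n,j}^2\le K^3/n$.
\end{proof}

\subsection{The latent linear process}\label{sec:linear}

The following facts are also in \citet[Sections 3.3 and 3.4]{BD}; we include a proof to keep the paper self-contained.

\begin{Lem}\label{Lem:linear}
Condition \eqref{eq:linear} implies \eqref{eq:berman} and \eqref{eq:nondeg}.
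\end{Lem}

\begin{proof}
Split $\Gamma(h)=\sum_{l\ge0}\Psi_{l+h}\Psi_l'$ at $l=\sqrt h$ and apply the Cauchy--Schwarz inequality to the second part:
\[
\|\Gamma(h)\|\le(\sqrt h+1)\sup_{l\ge0}\|\Psi_l\|\,\sup_{l\ge h}\|\Psi_l\|+\sum_{l>\sqrt h}\|\Psi_l\|^2.
\]
Both terms are $o(1/\log h)$, the second because $\sum_{l>x}l^{-1}(\log l)^{-2}\sim1/\log x$. For \eqref{eq:nondeg}, consider a linear form $\sum_{j=1}^kx_j'X_j$ with $x_k\ne0$. It is the sum of $x_k'\Psi_0\varepsilon_k$ and a variable independent of $\varepsilon_k$, so its variance is at least $\|\Psi_0'x_k\|^2>0$.
\end{proof}

\section{Proofs of the Main Results}

Each theorem is an application of Proposition \ref{Pro:poisson}, and the three proofs are independent of one another.

\subsection{Proof of Theorem \ref{Thm:max}}\label{sec:pfmax}

Write $\lambda=-\log H(\tau)$, $\theta=\theta_m(\tau)$, $q_0=0$ and $q_\ell=\P(M_\ell\nleq u_n)$, so that $nq_1\to\lambda$. By stationarity,
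\[
q_{\ell+1}-q_\ell=\P(Y_0\nleq u_n,\ Y_1\le u_n,\dots,Y_\ell\le u_n).
\]
For $k>m$, the vectors $Y_0$ and $Y_k$ depend on disjoint windows of $\{X_k\}$. Thus \eqref{eq:nondeg} and Corollary \ref{Cor:pair} give $\P(Y_0\nleq u_n,\,Y_k\nleq u_n)=o(1/n)$. Together with \eqref{eq:theta}, this shows that $n(q_{\ell+1}-q_\ell)\to\theta\lambda$ for every $\ell\ge m$.

Fix an integer $b>2m$ and put $N=\lfloor n/b\rfloor$. Summing over $m\le\ell<b-m$ gives
\[
Nq_{b-m}=Nq_m+(1-2m/b)\theta\lambda+o(1).
\]
Since $0\le q_m\le mq_1$ and $0\le\theta\le1$, it follows that
\begin{equation}\label{eq:blockmean}
\limsup_{n\to\infty}|Nq_{b-m}-\theta\lambda|\le2m\lambda/b.
\end{equation}

For $1\le j\le N$, let $D_{n,j}$ be the event that $Y_k\nleq u_n$ for some $k$ with $(j-1)b+m<k\le jb$. It is determined by the block $Z_j$ in \eqref{eq:blocks} and has probability $q_{b-m}=O(1/n)$. By Proposition \ref{Pro:poisson},
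\[
\P\Big(\bigcap_{j=1}^ND_{n,j}^c\Big)=e^{-Nq_{b-m}}+o(1).
\]
These events inspect all but at most $mN+b$ of the indices $1,\dots,n$. Hence the left side differs from $\P(M_n\le u_n)$ by at most $(mN+b)q_1$, which tends to $m\lambda/b$. With \eqref{eq:blockmean}, we obtain
\[
\limsup_{n\to\infty}\big|\P(M_n\le u_n)-e^{-\theta\lambda}\big|\le3m\lambda/b.
\]
Letting $b\to\infty$ completes the proof. \qed

\subsection{Proof of Theorem \ref{Thm:M4}}

We use the following additivity property. Suppose that $0<\pi_n\to0$ and that $C_{n,s,j}\in\sigma(X_{s,j})$ are events for which $\P(C_{n,s,j})/\pi_n$ converges for each $(s,j)$ and, for large $n$, is dominated by a summable array. Then
\begin{equation}\label{eq:add}
\lim_{n\to\infty}\frac1{\pi_n}\P\Big(\bigcup_{s,j}C_{n,s,j}\Big)=\sum_{s,j}\lim_{n\to\infty}\frac{\P(C_{n,s,j})}{\pi_n}.
\end{equation}
The upper bound follows from the union bound and dominated convergence. The lower bound follows from Bonferroni's inequality for finite subfamilies, since pairwise intersections have probability $o(\pi_n)$ by \eqref{eq:nondeg} and Corollary \ref{Cor:pair}.

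\medskip\noindent\textit{Proof of \eqref{eq:H}.}
Set $u/0=\infty$ for $u>0$, and $\overline F(\infty)=0$. Each $Y_{0,i}$ is unbounded, so \eqref{eq:marginal} forces $u_{n,i}\to\infty$. Regular variation gives $\overline F(u/a)/\overline F(u)\to a^\alpha$ as $u\to\infty$. By Potter's bound \citep[Theorem 1.5.6]{BGT}, this ratio is at most $Ca^{\alpha-\epsilon}$ for large $u$, uniformly over $0\le a\le\max_{i,j,r}a_{ij,r}$. Applying \eqref{eq:add} with $\pi_n=\overline F(u_{n,i})$, we get $\P(Y_{0,i}>u_{n,i})\sim A_i\overline F(u_{n,i})$. Hence $n\overline F(u_{n,i})\to\tau_i/A_i$.

Put $w_{n,j,r}=\min_iu_{n,i}/a_{ij,r}$. Then
\begin{equation}\label{eq:c}
c_{n,j,r}:=n\overline F(w_{n,j,r})\to c_{j,r},\qquad c_{n,j,r}\le\bar c_{j,r}:=C'\sum_ia_{ij,r}^{\alpha-\epsilon}\quad\text{for large }n.
\end{equation}
The array $\bar c_{j,r}$ is summable, so the convergence is uniform in $r$. Since
\[
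\{Y_k\nleq u_n\}=\bigcup_{j,r}\{W_{k-r,j}>w_{n,j,r}\},
\]
\eqref{eq:add} gives $n\P(Y_0\nleq u_n)\to\sum_{j,r}c_{j,r}$.

\medskip\noindent\textit{Proof of the limit for $M_n$.}
Group the exceedances by the time $s$ of the innovation that causes them:
\[
\{M_n\nleq u_n\}=\bigcup_{s\in\Z}D_{n,s},\qquad
D_{n,s}=\bigcup_{j=1}^d\ \bigcup_{r=1-s}^{n-s}\{W_{s,j}>w_{n,j,r}\}\in\sigma(X_s).
\]
A given $r$ occurs for exactly $|r|\wedge n$ values of $s$ outside $[1,n]$. Therefore
\[
\sum_{s\notin[1,n]}\P(D_{n,s})\le\sum_{j,r}\Big(\frac{|r|}n\wedge1\Big)\bar c_{j,r}\to0.
\]
For fixed $j$, the events in the inner union are nested, so that union has probability $n^{-1}\max_{1-s\le r\le n-s}c_{n,j,r}$. If $s=\lceil nt\rceil$ with $0<t<1$, this maximum tends to $\bigvee_rc_{j,r}$ by \eqref{eq:c}. Stationarity and \eqref{eq:add} then give $n\P(D_{n,\lceil nt\rceil})\to\sum_j\bigvee_rc_{j,r}$. Moreover, $n\P(D_{n,s})\le\sum_{j,r}\bar c_{j,r}$ for all $s$ and large $n$. By bounded convergence,
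\[
\sum_{s=1}^n\P(D_{n,s})=\int_0^1n\P(D_{n,\lceil nt\rceil})\,dt\to\sum_{j=1}^d\bigvee_{r\in\Z}c_{j,r}.
\]
Proposition \ref{Pro:poisson}, applied with $b=1$ to the indicators of $D_{n,1},\dots,D_{n,n}$, finishes the proof. \qed

\subsection{Proof of Theorem \ref{Thm:pp}}

Let $f\ge0$ be bounded and continuous on $E\times[0,\infty)$ and vanish outside $S\times[0,T]$, with $S$ bounded. Put $\phi=1-e^{-f}$. Weak convergence of point processes is equivalent to convergence of their Laplace functionals at all such $f$ \citep[Theorem 4.11]{Kallenberg}. We must therefore show that
\begin{equation}\label{eq:laplace}
\E\exp\Big(-\int f\,d\xi_n\Big)\to\exp\Big(-\int\phi\,d(\Lambda\times\Leb)\Big).
\end{equation}

Take $b=r+p$. By stationarity we may replace $\{Y_k\}$ with $\{Y_{k+m}\}$. Since $p\ge m$, the variable $V_{n,j}=\phi(Y_n(j),jb/n)$ is then a function of the block $Z_j$ in \eqref{eq:blocks}. The left side of \eqref{eq:laplace} equals $\E\prod_{j\le Tn/b}(1-V_{n,j})$.

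Choose a continuous $\chi:E\to[0,1]$ with bounded support and $\chi=1$ on $S$. The finite measures $\chi\Lambda_n$ converge weakly to $\chi\Lambda$. In particular, $\E V_{n,j}\le(b/n)\int\chi\,d\Lambda_n=O(1/n)$ uniformly in $j$. Also, $\nu_n=(b/n)\sum_{1\le j\le Tn/b}\delta_{jb/n}$ converges weakly to Lebesgue measure on $[0,T]$. Products of weakly convergent finite measures on separable metric spaces converge weakly (\citealp[Theorem 2.8]{Billingsley}, after normalization), so
\[
\sum_{j\le Tn/b}\E V_{n,j}=\int\phi\,d(\chi\Lambda_n\times\nu_n)\to\int\phi\,d(\Lambda\times\Leb).
\]
Proposition \ref{Pro:poisson} now gives \eqref{eq:laplace}. \qed

\end{document}
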